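# A short proof of the mass formula for asymptotically flat 3-manifolds with a fill-in

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Miao and Tsang bounded the mass of an asymptotically flat 3-manifold with boundary in terms of a harmonic function on its union with a fill-in. We give a short proof under the same hypotheses, without assuming the case of empty boundary. A choice of coordinates reduces regularity at the corner to interior regularity, and a cutoff removes the boundary computation at infinity. The argument gives an exact identity. We also give a short, independent proof of their theorem on the limit of the Brown–York mass.

## 1. Introduction

We work in the setting of [HMT]. Let $M$ be a connected orientable Riemannian 3-manifold with compact boundary $\Sigma$. Outside a compact set, $M$ is the exterior of a ball in $\mathbb R^3$, and
$$g_{ij}-\delta_{ij}\in W^{2,p}_{-\tau},\qquad p>3,\quad \tau>\tfrac12 .$$
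Here $w\in W^{k,p}_{\delta}$ means that $|x|^{j-\delta-3/p}\,\partial^jw\in L^p$ for $j\le k$. Decreasing $\tau$, we assume $\tau<1$. The scalar curvature $R$ is assumed integrable, and the mass $m$ is defined by
$$16\pi m=\lim_{\rho\to\infty}\mathcal F(\{|x|=\rho\}),\qquad \mathcal F(S)=\int_S(\partial_ig_{ij}-\partial_jg_{ii})\,\bar\nu^j\,d\bar\sigma ,$$
where bars denote Euclidean quantities.

A *fill-in* is a compact orientable Riemannian 3-manifold $\Omega$ whose boundary is identified isometrically with $\Sigma$. Both metrics are denoted by $g$ and are only assumed $C^2$ up to the boundary. Put $N=M\cup_\Sigma\Omega$. We may assume that $N$ is connected, by taking $u$ below to be constant on closed components. Let $\nu$ be the unit normal of $\Sigma$ pointing out of $\Omega$ and into $M$. Let $H_\Omega$ and $H_M$ be the two mean curvatures $\operatorname{div}_\Sigma\nu$.

**Theorem 1.**

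(a) *There is a function $u$ on $N$ with $u-x^1\in W^{2,p}_{1-\tau}$ on the end, which is harmonic and $C^2$ up to the boundary on each of $M$ and $\Omega$, and such that the two boundary values of $u$ agree, as do those of $\partial_\nu u$.*

(b) *With $S_t=u^{-1}(t)$,*
$$16\pi m=\int_N\Big(\frac{|\nabla^2u|^2}{|\nabla u|}+R|\nabla u|\Big)+2\int_\Sigma(H_\Omega-H_M)|\nabla u|+4\pi\int_{\mathbb R}\big(1-\chi(S_t)\big)\,dt .$$

(c) *If $N$ contains no non-separating 2-sphere, then*
$$m\ge\frac1{16\pi}\int_N\Big(\frac{|\nabla^2u|^2}{|\nabla u|}+R|\nabla u|\Big)+\frac1{8\pi}\int_\Sigma(H_\Omega-H_M)|\nabla u| .$$

Here $\int_N=\int_M+\int_\Omega$, and $0/0=0$. Parts (a) and (c) are the main theorem of [HMT], Theorem 1.2. (The square on the Hessian is omitted in the statement there, but appears in its proof.)

### Previous proofs

Bray, Kazaras, Khuri and Stern [BKKS] proved the inequality without a corner, using Stern's level set identity [S]. Their proof expands a flux and a total geodesic curvature on large cylinders in harmonic coordinates.

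The proof in [HMT] quotes that expansion and adds two ingredients: a general boundary formula for harmonic functions, and a difference quotient argument followed by boundary Schauder theory. A second proof, in the appendix of [HMT], combines the inequality of [BKKS] with Miao's smoothing of corners [M]. It does not give the regularity in (a). Tsang's extension to initial data sets [T] follows the first route. Recent work on corners through other level set formulas [AKM] uses the smoothing.

### What is new

1. **Regularity.** We glue using coordinates whose Laplacians vanish on $\Sigma$. All coefficients of $\Delta$ are then Lipschitz across $\Sigma$, so interior regularity applies. No difference quotients, boundary estimates or smoothing of the corner are needed.
2. **Infinity.** We cut off both $g-\delta$ and $u-x^1$. Harmonicity is lost in an annulus, but $\Delta u$ enters Stern's identity only quadratically, so the error tends to zero. This replaces the whole cylinder computation.
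3. **The corner and the critical set.** Two jumps across $\Sigma$ replace the general boundary formula. A two-sided bound handles critical points by dominated convergence. This gives the identity (b), whereas [HMT] assert equality only when $\nabla u$ never vanishes.

The pointwise identity and the regularization of $|\nabla u|$ come from [S]; the version for non-harmonic functions is in [BHKKZ]. The idea that mass is encoded in an interpolation region is also from [BHKKZ]. The topological step follows [BKKS, HMT]. Our coordinates are suggested by the regularity properties of harmonic coordinates [DK].

### Standard results used

Besides textbook facts, the proof of Theorem 1 uses three general results.

* **Interior regularity** [GT, Theorems 8.8 and 9.19]. Let $a^{ij}$ be Lipschitz and uniformly elliptic. A $W^{1,2}$ solution of $\partial_i(a^{ij}\partial_ju)=0$ lies in $W^{2,2}_{loc}$. If $b^k$ is also Lipschitz, a $W^{2,2}_{loc}$ solution of $a^{ij}\partial_i\partial_ju+b^k\partial_ku=0$ lies in $W^{3,q}_{loc}$ for all $q<\infty$, and hence in $C^2$.
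* **Solvability near infinity** [B, Theorem 3.1]. For large $|x|$ there is a harmonic function $v$ with $v-x^1\in W^{2,p}_{1-\tau}$.
* **Sard's theorem** [DP]. The critical values of a $W^{3,q}_{loc}$ function of three variables, $q>3$, form a null set. The same holds classically for a $C^2$ function of two variables.

## 2. The harmonic function

**Lemma 2.** *Near each point of $\Sigma$ there is a chart $(y^1,y^2,y^3)$ of $N$, of class $C^3$ on each side, such that along $\Sigma$ and from both sides*
$$y^3=0,\qquad \partial/\partial y^3=\nu,\qquad \Delta y^k=0\quad(k=1,2,3).$$

For smooth metrics one simply takes Fermi coordinates $(z^1,z^2,s)$ and puts
$$y^a=z^a-\tfrac12s^2\Delta_\Sigma z^a\quad(a=1,2),\qquad y^3=s-\tfrac12s^2H$$
on each side. For $C^2$ metrics we average the Taylor coefficients, as in the usual trace extension, to avoid losing derivatives.

*Proof.* Take boundary charts $(z,s)=(z^1,z^2,s)$ on the two sides, with the same $z$ on $\Sigma=\{s=0\}$. On each side, consider the conditions
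$$y=(z,0),\qquad \partial_\nu y=(0,0,1),\qquad \Delta y=0\qquad\text{on }\Sigma .$$
Since $\nu$ is transverse to $\Sigma$ and $g^{ss}>0$, they amount to prescribing $\partial_sy=F_1\in C^2$ and $\partial_s^2y=F_2\in C^1$ at $s=0$. For an even mollifier $\varphi$ on $\mathbb R^2$, put $\widehat F(z,s)=\int F(z+s\zeta)\varphi(\zeta)\,d\zeta$, and set
$$y=(z,0)+s\widehat F_1+\tfrac12s^2\widehat F_2 .$$
Integration by parts in $\zeta$ shows that $s\,\partial\widehat F$ is again such an average of $F$, with another smooth kernel. So each factor of $s$ gains one derivative, and $y\in C^3$. Since $\varphi$ is even, $\partial_s\widehat F_1=0$ at $s=0$, so $y$ has the prescribed derivatives.

By the inverse function theorem, $y$ maps the two sides locally onto $\{y^3\ge0\}$ and $\{y^3\le0\}$. The two maps agree on $\Sigma$. ∎

**Proof of Theorem 1(a).** Cut off the function $v$ above so that it is supported in the end and $\Delta v$ has compact support. Complete the compactly supported Lipschitz functions on $N$ in the norm $\|\nabla\psi\|_{L^2}$. By the Sobolev inequality, this Hilbert space lies in $L^6$. The Riesz theorem gives an element $v'$ with
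$$\int_N\langle\nabla v',\nabla\psi\rangle=\int_N\psi\,\Delta v\qquad\text{for all }\psi .$$
Then $u=v+v'$ is weakly harmonic on $N$. Near infinity $v'$ is harmonic and in $L^6$, so interior estimates bound $v'(\rho\,\cdot)$ by $C\rho^{-1/2}$ in $W^{2,p}(\{1<|x|<2\})$. Hence $u-x^1\in W^{2,p}_{1-\tau}$.

In a chart from Lemma 2,
$$\Delta=g^{ij}\partial_i\partial_j+(\Delta y^k)\,\partial_k .$$
The coefficients are $C^1$ up to $\Sigma$ on each side. They agree on $\Sigma$, where $g=g|_{T\Sigma}+(dy^3)^2$ and $\Delta y^k=0$. So they are Lipschitz, and interior regularity gives $u\in W^{3,q}_{loc}\subset C^2$ across $\Sigma$ in this chart. The same regularity holds away from $\Sigma$ in any smooth chart. Since $y$ is $C^3$ on each side and $\partial/\partial y^3=\nu$, (a) follows. ∎

## 3. An identity for data that are Euclidean at infinity

On $\Sigma$, write $[X]=X_\Omega-X_M$ for the jump of a quantity $X$.

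**Proposition 3.** *Let $u$ be locally $W^{3,q}$, $q>3$, up to the boundary on $M$ and on $\Omega$, with $[u]=[\partial_\nu u]=0$. Suppose that $g=\delta$ and $u=x^1$ outside a compact set, and that $u$ is harmonic near $\Sigma$ and near its critical set. Then*
$$\int_N\Big(\frac{|\nabla^2u|^2-(\Delta u)^2}{|\nabla u|}+R|\nabla u|\Big)+2\int_\Sigma[H]\,|\nabla u|=4\pi\int_{\mathbb R}\big(\chi(S_t)-1\big)\,dt ,\tag{1}$$
*and all the integrals converge absolutely.*

*Proof.* **The pointwise identity.** Put $f=|\nabla u|$, $\phi=(f^2+\varepsilon^2)^{1/2}$, $n=\nabla u/f$, and
$$Y=\nabla_{\nabla u}\nabla u-(\Delta u)\nabla u,\qquad Q=|\nabla^2u|^2-(\Delta u)^2,\qquad P=|\nabla_n\nabla u|^2-\Delta u\,\nabla^2u(n,n).$$
The field $Y$ has compact support and is $W^{1,q}$ on each side. Bochner's formula gives, almost everywhere,
$$\operatorname{div}\frac Y\phi=\frac{Q+\operatorname{Ric}(\nabla u,\nabla u)}{\phi}-\frac{f^2P}{\phi^3}.\tag{2}$$
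Where $f>0$, the level set has second fundamental form $\mathrm{II}=f^{-1}\nabla^2u|_{n^\perp}$, so $f^2(|\mathrm{II}|^2-(\operatorname{tr}\mathrm{II})^2)=Q-2P$. If $K$ is its Gauss curvature, the Gauss equation reads
$$\operatorname{Ric}(\nabla u,\nabla u)=(\tfrac12R-K)f^2-\tfrac12Q+P .$$
Therefore
$$\lim_{\varepsilon\to0}\operatorname{div}\frac Y\phi=\frac12\Big(\frac Qf+Rf\Big)-Kf\qquad\text{where }f>0.\tag{3}$$

**The divergence theorem.** On $\Sigma$, write $\nabla u=Z+a\nu$ with $Z$ tangent. Neither $Z$ nor $a$ jumps. If $A=\nabla\nu$ is the second fundamental form of $\Sigma$, then on each side
$$\nabla^2u(Z,\nu)=Z(a)-A(Z,Z),\qquad \nabla^2u(\nu,\nu)=-\Delta_\Sigma u-Ha .$$
Only the terms containing $A$ or $H$ jump. The divergence theorem on $\Omega$ and on $M$ thus gives
$$\int_N\operatorname{div}\frac Y\phi=\int_\Sigma\frac{[\langle Y,\nu\rangle]}{\phi}=-\int_\Sigma\frac{[A](Z,Z)+[H]a^2}{\phi}.\tag{4}$$
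The last integrand is bounded by $Cf$.

Where $u$ is harmonic, $\nabla^2u$ is trace-free, so $0\le P\le\frac23|\nabla^2u|^2$. Elsewhere $f$ is bounded below. Hence (2) gives
$$\frac{|\nabla^2u|^2}{3\phi}-C\le\operatorname{div}\frac Y\phi\le\frac{|\nabla^2u|^2}{\phi}+C ,$$
with $C$ independent of $\varepsilon$. Integrate the lower bound over a large compact set. By (4) and monotone convergence, $|\nabla^2u|^2/f$ is integrable. In particular $\nabla^2u$, and with it (2), vanishes almost everywhere on $\{f=0\}$. The two bounds now allow dominated convergence in (4). By (3), $Kf$ is integrable and
$$\frac12\int_N\Big(\frac Qf+Rf\Big)-\int_{\{f>0\}}Kf+\int_\Sigma\frac{[A](Z,Z)+[H]a^2}{f}=0.\tag{5}$$

**Gauss–Bonnet.** By Sard's theorem, almost every $t$ is a regular value of both $u$ and $u|_\Sigma$. For such $t$, the curves $\gamma_t=S_t\cap\Sigma$ cut $S_t$ into two $C^2$ surfaces with boundary. Let $T$ be the unit tangent of $\gamma_t$. Let $\mu$ be its unit conormal in $S_t$ pointing out of $\Omega$, so that $\langle\mu,\nu\rangle=|Z|/f$.

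Since $\nabla_TT=\nabla^\Sigma_TT-A(T,T)\nu$, the geodesic curvature $\kappa=-\langle\nabla_TT,\mu\rangle$ has jump $[\kappa]=[A](T,T)|Z|/f$. As $T$ and $Z/|Z|$ are orthonormal,
$$[\kappa]\,|Z|=\frac{[H]\,|Z|^2-[A](Z,Z)}{f}.$$

The surface $S_t$ is a flat plane outside a compact set. Truncate it along a large circle, which has total curvature $2\pi$, and apply Gauss–Bonnet to the two pieces:
$$\int_{S_t}K+\int_{\gamma_t}[\kappa]=2\pi\big(\chi(S_t)-1\big).$$
(With $K$ given by the Gauss equation, Gauss–Bonnet holds for $C^2$ surfaces in $C^2$ metrics, by $C^2$ approximation of both.) Integrate in $t$, using the coarea formula on $N$ and on $\Sigma$:
$$\int_{\{f>0\}}Kf+\int_\Sigma\frac{[H]\,|Z|^2-[A](Z,Z)}{f}=2\pi\int_{\mathbb R}\big(\chi(S_t)-1\big)\,dt.\tag{6}$$
Adding (5) and (6), and using $|Z|^2+a^2=f^2$, gives (1). ∎

## 4. The mass formula

**Proof of Theorem 1(b).** Fix a smooth function $\eta:[0,\infty)\to[0,1]$ equal to $1$ near $[0,1]$ and to $0$ near $[2,\infty)$. For large $\rho$, replace $g$ and $u$ on the end by
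$$g_\rho=\delta+h,\quad h=\eta(|x|/\rho)(g-\delta),\qquad\qquad u_\rho=x^1+w,\quad w=\eta(|x|/\rho)(u-x^1).$$
On the annulus $E_\rho=\{\rho\le|x|\le2\rho\}$, the rescaled Sobolev and Hölder inequalities give
$$|h|+\rho|\partial h|+|\partial w|\le C\rho^{-\tau},\qquad \int_{E_\rho}\big(|\partial^2w|^2+\rho^2|\partial^2h|^2\big)\le C\rho^{1-2\tau}.\tag{7}$$
So $u_\rho$ has no critical point in $\{|x|\ge\rho\}$, and Proposition 3 applies to $(g_\rho,u_\rho)$.

The bulk integrand in (1) vanishes for $|x|\ge2\rho$. On $E_\rho$ we have $|\nabla^2u_\rho|\le C(|\partial^2w|+|\partial h|)$ and $|\nabla u_\rho|=1+O(\rho^{-\tau})$. Linearizing the scalar curvature, the integrand there, including the volume density, is
$$\partial_j(\partial_ih_{ij}-\partial_jh_{ii})+O\big(\rho^{-\tau}|\partial^2h|+|\partial h|^2+|\partial^2w|^2\big).$$
By the divergence theorem and (7), its integral over $E_\rho$ is $-\mathcal F(\{|x|=\rho\})+O(\rho^{1-2\tau})$.

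The cutoff does not change the topology of the level sets. Indeed, for $0\le s\le1$ the function $U_s=(1-s)u+su_\rho$ has $\partial_1U_s\ge\frac12$ on $\{|x|\ge\rho\}$. The time-dependent $C^1$ vector field $(u-u_\rho)(\partial_1U_s)^{-1}\partial_1$ is supported there and grows sublinearly. So its flow $\Psi_s$ exists, and it satisfies $U_s\circ\Psi_s=u$.

Thus (1) becomes, in terms of the original $g$ and $u$,
$$\int_{N\setminus\{|x|>\rho\}}\Big(\frac{|\nabla^2u|^2}{|\nabla u|}+R|\nabla u|\Big)+2\int_\Sigma[H]\,|\nabla u|+4\pi\int_{\mathbb R}\big(1-\chi(S_t)\big)dt=\mathcal F(\{|x|=\rho\})+O(\rho^{1-2\tau}).$$
Let $\rho\to\infty$. The Hessian term converges monotonically, $R|\nabla u|$ is integrable, and $\tau>\frac12$. This proves (b). ∎

**Proof of Theorem 1(c).** It suffices to show that $\chi(S_t)\le1$ when $t$ is a regular value of $u$ and $u|_\Sigma$. Like the level set of $u_\rho$, the surface $S_t$ has exactly one noncompact component, and that component has $\chi\le1$.

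Let $S$ be a closed component. The surfaces $S\cap M$ and $S\cap\Omega$ are orientable and have the same boundary circles, so $\chi(S)$ is even. If $\chi(S)>0$, then $S$ is a sphere. By hypothesis it separates $N$, so it bounds a compact region. The maximum principle makes $u$ constant on that region, which is impossible since $t$ is a regular value. Hence $\chi(S)\le0$. ∎

This completes the proof of Theorem 1.

## 5. The limit of the Brown–York mass

Let $S$ be a sphere of positive Gauss curvature in $M$. Its Brown–York mass is $m_{BY}(S)=\frac1{8\pi}\int_S(H_0-H)$, where $H_0$ is the mean curvature of its convex isometric embedding in $\mathbb R^3$. For a $C^3$ metric this embedding exists and is $C^2$ [N, Hz].

Convergence of $m_{BY}$ to $m$ was proved for coordinate spheres in [FST]. In [HMT, Theorem 4.1] it is proved for the surfaces below, assuming $g-\delta\in W^{4,p}_{-\tau}$. That assumption implies ours.

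**Theorem 4.** *Suppose also that $g$ is $C^3$ on the end and that $\partial^2g=O(|x|^{-2-\tau})$. Let $\Sigma_r$ be smooth closed convex surfaces in the end, enclosing the coordinate origin, with $\min_{\Sigma_r}|x|=r$. Suppose the Euclidean principal curvatures of $r^{-1}\Sigma_r$ lie in a fixed interval $[k_1,k_2]\subset(0,\infty)$. Then*
$$16\pi\,m_{BY}(\Sigma_r)=\mathcal F(\Sigma_r)+O(r^{1-2\tau}),$$
*and $m_{BY}(\Sigma_r)\to m$ as $r\to\infty$.*

The proof in [HMT] uses the mass formula, quantitative estimates for the embedding, and uniform weighted elliptic estimates. We need none of these. We combine Herglotz's proof of the rigidity of convex surfaces [He] with the expression of mass through the Einstein tensor $G=\operatorname{Ric}-\frac12Rg$. The latter was used for nearly round surfaces in [MTX].

*Proof.* Rescale by $1/r$, and put $S=r^{-1}\Sigma_r$ and $\varepsilon=r^{-\tau}$. The diameter and area of $S$ are uniformly bounded, by Bonnet–Myers and Gauss–Bonnet. Near $S$, the tensor $h=g-\delta$ is $O(\varepsilon)$ in $C^2$.

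Let $\sigma$, $\nu$, $A$ be the metric, outward normal and second fundamental form of $S$ with respect to $g$. For large $r$, the form $A$ is uniformly positive and bounded, and $\sigma$ has positive curvature. Let $A_0>0$ be the second fundamental form of the isometric embedding of $\sigma$. Put
$$B=A_0-A,\qquad L=(\operatorname{tr}B)\sigma-B,\qquad \beta=\int_S|B| .$$
The Gauss and Codazzi equations give $\det A_0-\det A=-G(\nu,\nu)$ and $\operatorname{div}_SL=G(\nu,\cdot)$. (For a $C^2$ embedding these follow by approximation, the second in the weak sense.) Expanding the determinant,
$$\langle L,A\rangle=-G(\nu,\nu)-\det B,\qquad \langle L,A_0\rangle=-G(\nu,\nu)+\det B .$$

Decompose the coordinate position field along $S$ as $X=V+\xi\nu$, with $V$ tangent. By convexity, $\frac12\le\xi\le C$ for large $r$. Choose the origin inside the embedded surface. Let $V_0$ and $\xi_0\ge0$ be the tangential and normal parts of its position vector, and put $X_0=V_0+\xi_0\nu$. This is a uniformly bounded field along $S$, and
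$$\nabla^SV=\sigma-\xi A+O(\varepsilon),\qquad \nabla^SV_0=\sigma-\xi_0A_0,\qquad d\xi_0=A_0(V_0,\cdot).\tag{8}$$
Testing the equation for $\operatorname{div}_SL$ against $V$ and $V_0$ gives
$$\begin{aligned}\int_S(H_0-H)&=-\int_SG(\nu,X)-\int_S\xi\det B+O(\varepsilon\beta),\\ \int_S(H_0-H)&=-\int_SG(\nu,X_0)+\int_S\xi_0\det B .\end{aligned}\tag{9}$$

We next evaluate the terms containing $G$. With $e_{ijk}$ the alternating symbol,
$$G_{ij}=\tfrac12e_{iab}e_{jcd}\,\partial_a\partial_ch_{bd}+O(\varepsilon^2).$$
Put $\omega_j=\frac12e_{jcd}\,\partial_ch_{bd}\,dx^b$. For $W=X$ or $W=X_0$, Stokes' theorem gives
$$-\int_SG(\nu,W)=-\int_SW^j\,d\omega_j+O(\varepsilon^2)=\int_SdW^j\wedge\omega_j+O(\varepsilon^2).$$
Now $X^j=x^j$, and (8) gives $dX_0^j=dx^j+O(\varepsilon+|B|)$ on $S$. Contracting the alternating symbols gives $\int_Sdx^j\wedge\omega_j=\frac12\mathcal F(S)$. So in both cases
$$-\int_SG(\nu,W)=\tfrac12\mathcal F(S)+O(\varepsilon^2+\varepsilon\beta).\tag{10}$$
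Subtracting the two lines of (9) therefore yields
$$\int_S(\xi+\xi_0)\det B=O(\varepsilon^2+\varepsilon\beta).\tag{11}$$

Let $\lambda_1,\lambda_2>0$ be the eigenvalues of $A^{-1}A_0$. Put $\ell=\sqrt{\lambda_1\lambda_2}$ and $\theta=|\sqrt{\lambda_1}-\sqrt{\lambda_2}|$. Then $\ell=1+O(\varepsilon)$ by the Gauss equation, and $|\lambda_1-\lambda_2|=\theta\sqrt{\theta^2+4\ell}$. Hence
$$\det B=\big((\ell-1)^2-\theta^2\big)\det A,\qquad |B|\le C(\varepsilon+\theta+\theta^2).$$
With $D=\int_S\theta^2$, these relations and (11) give
$$D\le C(\varepsilon^2+\varepsilon\beta),\qquad \beta\le C(\varepsilon+\sqrt D+D).$$
For small $\varepsilon$ it follows that $D=O(\varepsilon^2)$ and $\beta=O(\varepsilon)$, so $\int_S|\det B|=O(\varepsilon^2)$. Now (9) and (10) give $\int_S(H_0-H)=\frac12\mathcal F(S)+O(\varepsilon^2)$. Scaling back proves the first assertion.

Finally, $\partial_j(\partial_ig_{ij}-\partial_jg_{ii})=R+O(|x|^{-2-2\tau})$ is integrable. So $\mathcal F(\Sigma_r)\to16\pi m$ by the divergence theorem. ∎

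## References

[AKM] V. Agostiniani, C. Karapiperi, L. Mazzieri, *Riemannian Penrose inequality for manifolds with corners via non-linear potential theory*, arXiv:2606.27155.

[B] R. Bartnik, *The mass of an asymptotically flat manifold*, Comm. Pure Appl. Math. 39 (1986).

[BHKKZ] H. Bray, S. Hirsch, D. Kazaras, M. Khuri, Y. Zhang, *Spacetime harmonic functions and applications to mass*, arXiv:2102.11421.

[BKKS] H. Bray, D. Kazaras, M. Khuri, D. Stern, *Harmonic functions and the mass of 3-dimensional asymptotically flat Riemannian manifolds*, arXiv:1911.06754.

[DK] D. DeTurck, J. Kazdan, *Some regularity theorems in Riemannian geometry*, Ann. Sci. École Norm. Sup. 14 (1981).

[DP] L. De Pascale, *The Morse–Sard theorem in Sobolev spaces*, Indiana Univ. Math. J. 50 (2001).

[FST] X.-Q. Fan, Y. Shi, L.-F. Tam, *Large-sphere and small-sphere limits of the Brown–York mass*, arXiv:0711.2552.

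[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[He] G. Herglotz, *Über die Starrheit der Eiflächen*, Abh. Math. Sem. Univ. Hamburg 15 (1943).

[HMT] S. Hirsch, P. Miao, T.-Y. Tsang, *Mass of asymptotically flat 3-manifolds with boundary*, arXiv:2009.02959.

[Hz] E. Heinz, *On Weyl's embedding problem*, J. Math. Mech. 11 (1962).

[M] P. Miao, *Positive mass theorem on manifolds admitting corners along a hypersurface*, arXiv:math-ph/0212025.

[MTX] P. Miao, L.-F. Tam, N. Xie, *Quasi-local mass integrals and the total mass*, arXiv:1510.07756.

[N] L. Nirenberg, *The Weyl and Minkowski problems in differential geometry in the large*, Comm. Pure Appl. Math. 6 (1953).

[S] D. Stern, *Scalar curvature and harmonic maps to $S^1$*, J. Differential Geom. 122 (2022).

[T] T.-Y. Tsang, *On a spacetime positive mass theorem with corners*, arXiv:2109.11070.
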